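\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{asmpt}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\P}{\mathfrak{P}}
\renewcommand{\S}{\mathscr{S}}
\newcommand{\Con}{\mathscr{C}}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\e}[1]{\langle #1\rangle}
\newcommand{\opn}[3]{\|#1\|_{(H^{(#2)},H^{(#3)})}}
\newcommand{\dslash}{d\hspace{-0.4em}{ }^-\hspace{-0.2em}}

\begin{document}

\title{\textsf{\textbf{Products of thin-slab propagators for first-order
hyperbolic pseudodifferential equations: a short proof of convergence in
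Sobolev spaces}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Le Rousseau showed that the solution operator of $\d_z+a(z,x,D_x)$, with $a$
of order one and $\Re a$ bounded from below, is the limit in
$L(H^{(s+1)},H^{(s)})$ of products of the Fourier integral operators with
symbols $e^{-\Delta a}$. The error is $O(\Delta^{1/2})$ if $a$ is Lipschitz in
$z$. A short proof of this theorem is given. The bound $1+M\Delta$ for the
norm of each factor is obtained, for all $s$ at once, by viewing the damping
term as a coordinate of a unit vector. The rate then follows from Taylor's
formula. Apart from the well-posedness of the equation, the only theorem used
is that of Calder\'on and Vaillancourt.\\

\noindent
\emph{AMS subject classification: 35S10, 35S30, 35S05, 65M12.}
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this note is the initial value problem
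\begin{align}
\label{eq:cauchy}
\d_z u+a(z,x,D_x)u=0,\quad 0<z\leq Z,\qquad u|_{z=0}=u_0,
\end{align}
on $\R^n$, for a first-order symbol $a$ whose real part is bounded from below.
Let $U(z',z)$ be its solution operator. If $a$ is a function of $\xi$ alone,
$U(z',z)$ is the Fourier multiplier $e^{-(z'-z)a}$. For general $a$ the same
formula defines the \emph{thin-slab propagator}
\begin{align}
\label{eq:G}
\G_{(z',z)}u(x)=\int e^{ix\cdot\xi-(z'-z)a(z,x,\xi)}\,\hat u(\xi)\,\dslash\xi,
\qquad \dslash\xi=(2\pi)^{-n}d\xi,
\end{align}
a Fourier integral operator (FIO) with complex phase. Composing these
operators along a subdivision $\P$ of $[0,Z]$, of mesh $\Delta_\P$, gives an
approximation $\W_{\P,z}$ of $U(z,0)$. Such schemes are used for one-way wave
equations in seismic imaging \cite{dHLRW}.

The main theorem of Le Rousseau's paper \cite{LR06} states that, if $a$ is
Lipschitz in $z$, then for every $s\in\R$
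\begin{align}
\label{eq:main}
\opn{\W_{\P,z}-U(z,0)}{s+1}{s}\leq C\Delta_\P^{1/2}.
\end{align}
Our purpose is to give a simpler proof. The hypotheses are stated in
Section~\ref{sec:1}. In Section~\ref{sec:2} we prove the stability estimate
(Theorem~\ref{th:stab})
\begin{align}
\label{eq:stab0}
\opn{\G_{(z',z)}}{s}{s}\leq 1+M\Delta,\qquad \Delta=z'-z.
\end{align}
It is delicate because $c=\Re a$ need not be elliptic. The damping factor
$e^{-\Delta c}$ is then only of type $(\frac12,\frac12)$, a class in which
asymptotic expansions gain nothing. We normalize $c\geq1$ and regard
$e^{-\Delta c}$ as the first coordinate of a unit vector
$\omega(x,\xi)\in\R^2$. Including the second coordinate can only increase the
norm. A $TT^*$ computation then produces the amplitude
\begin{align}
\label{eq:unit}
\omega(x,\xi)\cdot\omega(y,\xi)=1-\tfrac12|\omega(x,\xi)-\omega(y,\xi)|^2 .
\end{align}
The derivatives of $\omega$ carry a factor $\Delta^{1/2}$, so the square
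carries the factor $\Delta$ that is needed.

In Section~\ref{sec:3} we deduce \eqref{eq:main} (Theorem~\ref{th:main}). If
one allows a loss of two derivatives, Taylor's formula shows that the error is
$O(\Delta_\P)$. With no loss it is $O(1)$, and \eqref{eq:main} lies halfway
between the two. The same argument gives the other two convergence theorems of
\cite{LR06}, for symbols that are H\"older in $z$ and for an averaged scheme.
Appendix~\ref{app:A}, which is not needed for these results, recovers the
doubled rate that Le Rousseau obtained later in \cite{LR07}.

Products of many FIOs were introduced for hyperbolic problems by Kumano-go,
Taniguchi and Tozaki \cite{KTT}. For the scheme \eqref{eq:G}, the proof in
\cite{LR06} develops a calculus of $\Delta$-dependent symbols (Properties
$(P_L)$ and $(Q_L)$ there), with remainder estimates for compositions and for
the passage from amplitudes to symbols. This calculus is used once for
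\eqref{eq:stab0}, and again, together with a continuity theorem for FIOs, to
estimate $(\d_{z'}+a(z',x,D_x))\G_{(z',z)}$ through a cancellation among four
operators. The convergence theorem is extended to symmetrizable systems in
\cite{LRsys}. Isozaki and Le Rousseau \cite{ILR} prove a parabolic analogue by
the Weyl calculus and the Fefferman--Phong inequality; there, ellipticity
keeps the exponential in the class of type $(1,0)$. The proof in
Sections~\ref{sec:2} and~\ref{sec:3} below involves no composition of symbols
and no result on FIOs.

Several of its ingredients are borrowed. The $TT^*$ argument with Kuranishi's
change of variables, and the way Landau's inequality is applied to $c$, are as
in \cite{LR06}. Bounding a norm by adding a complementary square is
H\"ormander's device \cite[proof of Theorem 18.1.11]{H3}. It appears in
\cite{LR06} at the last step, after the phase and the Sobolev weights have
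been removed. Identity \eqref{eq:unit} is the one behind the IMS localization
formula for nonlocal operators, see \cite{LY}. The passage from stability to a
rate, by telescoping and interpolation, is classical for difference schemes
\cite{LaxR,PT}. The simplification has two sources. We add the square at the
start, to the FIO itself, so that the exact identity \eqref{eq:unit} and
Lemma~\ref{lem:sqrt} replace the calculus. We also observe that interpolation
already yields the rates of \cite{LR06}.

We write $\e{\xi}=(1+|\xi|^2)^{1/2}$, and
$\|u\|_s^2=\int\e{\xi}^{2s}|\hat u|^2\,\dslash\xi$ for the norm of
$H^{(s)}=H^{(s)}(\R^n)$. A smooth function $q(x,y,\xi)$ on $\R^{3n}$, possibly
independent of $y$, belongs to $S^m$, respectively $S^m_{1/2}$, if for all
$\alpha,\beta$
\[
|\d_{x,y}^\alpha\d_\xi^\beta q|\leq C_{\alpha\beta}\e{\xi}^{m-|\beta|},
\quad\text{respectively}\quad
|\d_{x,y}^\alpha\d_\xi^\beta q|\leq
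C_{\alpha\beta}\e{\xi}^{m+(|\alpha|-|\beta|)/2}.
\]
Thus $S^m\subset S^m_{1/2}$, and orders add under multiplication. \emph{When
$q$ depends on parameters, such as $z$ or $\Delta$, membership in a symbol
class always means that the constants are uniform in these parameters.} The
operator with kernel $\int e^{i(x-y)\cdot\xi}q(x,y,\xi)\,\dslash\xi$ is
denoted by $\Op(q)$. We use the following standard theorem, see \cite{CV} and
\cite[Chapters 2 and 7]{Kg}.

\begin{theorem}[Calder\'on--Vaillancourt]
\label{th:CV}
For all $m,s\in\R$, the map $q\mapsto\Op(q)$ sends bounded sets of amplitudes
in $S^m_{1/2}$ to bounded subsets of $L(H^{(s+m)},H^{(s)})$.
\end{theorem}

\section{The hyperbolic equation and its solution operator}
\label{sec:1}

The following hypothesis is in force throughout.

\begin{asmpt}
\label{as:1}
The symbol $a(z,x,\xi)$ is in $\Con^0([0,Z],S^1)$, and $\Re a$ is bounded from
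below.
\end{asmpt}

In \cite{LR06} one has $a=-ib_1+c_1+a_0$, where $b_1$ is real, $c_1\geq0$,
both are homogeneous of degree one for large $\xi$, and $a_0\in S^0$. Such
symbols satisfy Assumption~\ref{as:1}; homogeneity will play no role. Some
statements require more regularity in $z$.

\begin{asmpt}
\label{as:2}
For some $\kappa\in(0,1]$, the symbols
$(z'-z)^{-\kappa}\big(a(z',\cdot)-a(z,\cdot)\big)$, $0\leq z<z'\leq Z$, form a
bounded subset of $S^1$.
\end{asmpt}

Put $A(z)=a(z,x,D_x)$. We recall the well-posedness of \eqref{eq:cauchy} under
Assumption~\ref{as:1} \cite[Lemma 23.1.1 and Theorem 23.1.2]{H3}. For
$s\in\R$, $z\in[0,Z]$ and $u\in H^{(s+1)}$, the equation has exactly one
solution $z'\mapsto U(z',z)u$ in
$\Con^0([z,Z],H^{(s+1)})\cap\Con^1([z,Z],H^{(s)})$ that equals $u$ at $z'=z$.
One has
\begin{align}
\label{eq:U}
U(z',z)u=u-\int_z^{z'}A(t)U(t,z)u\,dt,\qquad \opn{U(z',z)}{s}{s}\leq C_s,
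\end{align}
and $U(z'',z')U(z',z)=U(z'',z)$ by uniqueness.

Adding a real constant $K$ to $a$ multiplies both $U(z',z)$ and $\G_{(z',z)}$
by $e^{-K(z'-z)}$. This affects only the constants in the theorems below. We
therefore assume from now on that
\[
\Re a\geq1 .
\]

\section{The thin-slab propagator. Sobolev estimates}
\label{sec:2}

The variable $z$ plays no role in this section. We let $a(x,\xi)$ range over a
bounded subset of $S^1$, with
\[
a=-ib+c,\qquad b,c\ \text{real},\qquad c\geq1,
\]
and study $\Op(e^{-\Delta a})$ for $0<\Delta\leq1$. All constants are uniform
in $a$ and $\Delta$. The first lemma concerns the damping and the second one
the phase.

\begin{lemma}
\label{lem:sqrt}
Let $F\in\Con^\infty([0,\infty))$ be bounded together with each of its
derivatives. Then
\[
F(\sqrt{\Delta c})\in S^0_{1/2},\qquad
\Delta^{-1/2}\,\d_{x_j}\big(F(\sqrt{\Delta c})\big)\in S^{1/2}_{1/2},
\quad j=1,\dots,n.
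\]
\end{lemma}

\begin{proof}
For $\gamma=(\alpha,\beta)$ write $\d^\gamma=\d_x^\alpha\d_\xi^\beta$ and
$w_\gamma=\e{\xi}^{(|\alpha|-|\beta|)/2}$. We first check that
\begin{align}
\label{eq:landau}
|\d^\gamma c|\leq C_\gamma\sqrt c\;w_\gamma,\qquad\gamma\neq0.
\end{align}
For $|\gamma|\geq2$ this holds because $\e{\xi}^{1-|\beta|}\leq w_\gamma$ and
$c\geq1$. For $|\gamma|=1$ we use Landau's inequality
$|g'|^2\leq2g\sup|g''|$, which Taylor's formula gives for any $g\geq0$ in
$\Con^2(\R)$. Applied to $c$ as a function of $x_j$, it yields
$|\d_{x_j}c|\leq C(c\e{\xi})^{1/2}$. Applied to $c\e{\xi}\in S^2$ as a
function of $\xi_j$, it yields
$\e{\xi}|\d_{\xi_j}c|\leq C(c\e{\xi})^{1/2}+c\leq C'(c\e{\xi})^{1/2}$. This
proves \eqref{eq:landau}.

For $\gamma\neq0$, the derivatives $\d^\gamma\sqrt c$ and
$\d^\gamma\big(F(\sqrt{\Delta c})\big)$ are linear combinations of,
respectively,
\[
c^{1/2-k}\prod_{i=1}^k\d^{\gamma_i}c
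\qquad\text{and}\qquad
\Delta^{k/2}F^{(k)}(\sqrt{\Delta c})\prod_{i=1}^k\d^{\gamma_i}\sqrt c,
\]
where $k\geq1$, $\gamma_i\neq0$ and $\sum\gamma_i=\gamma$. The terms of the
first kind are $O(w_\gamma)$, by \eqref{eq:landau} and $c\geq1$. Hence those
of the second kind are $O(\Delta^{1/2}w_\gamma)$, and both assertions follow.
\end{proof}

Let $v\in\S(\R^n)$. Fix a radially non-increasing $\chi\in\Con^\infty_c(\R^n)$
equal to $1$ near $0$. For an amplitude $q(x,y,\xi)$ set
\begin{align*}
Q(q)&=\lim_{\varepsilon\to0}\iiint e^{i\phi(x,y,\xi)}\,q(x,y,\xi)\,
\chi(\varepsilon\xi)\,v(y)\overline{v(x)}\,dx\,dy\,\dslash\xi,\\
\phi(x,y,\xi)&=(x-y)\cdot\xi+\Delta\big(b(x,\xi)-b(y,\xi)\big).
\end{align*}

\begin{lemma}
\label{lem:Q}
There is $\Delta_0\in(0,1]$ such that, for $\Delta\leq\Delta_0$,
$\sigma\in\R$ and every multi-index $\alpha$, the following limits exist and
satisfy, with $C$ independent of $v$,
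\begin{align}
\label{eq:Q1}
|Q((x-y)^\alpha q)|&\leq C\|v\|_\sigma^2
\qquad\text{if }q\in S_{1/2}^{2\sigma+|\alpha|/2},\\
\label{eq:Q2}
|Q(\e{\xi}^{2\sigma})|&\leq(1+C\Delta)\|v\|_\sigma^2 .
\end{align}
\end{lemma}

\begin{proof}
We have $\phi=(x-y)\cdot\eta$, where
\[
\eta=\xi+\Delta h(x,y,\xi),\qquad
h=\int_0^1(\d_xb)(y+t(x-y),\xi)\,dt\in S^1 .
\]
Choose $\Delta_0$ so that $\Delta_0|h|\leq\frac12\e{\xi}$ and
$\Delta_0\|\d_\xi h\|\leq\frac12$. Then $\xi\mapsto\eta$ is a diffeomorphism
of $\R^n$ by the contraction principle, and
$\frac12\e{\xi}\leq\e{\eta}\leq\frac32\e{\xi}$. Its Jacobian
$J=\det\d_\xi\eta$ is at least $2^{-n}$, so $1/J$ and the entries of
$(\d_\xi\eta)^{-1}$ are in $S^0$.

Let $q^\flat$ denote the function $q$ expressed in the variables $(x,y,\eta)$.
In the old variables, the derivatives in $\eta_j$, and in $x_j$ at fixed
$\eta$, are the vector fields
\[
\big((\d_\xi\eta)^{-1}e_j\big)\cdot\d_\xi
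\qquad\text{and}\qquad
\d_{x_j}-\Delta\big((\d_\xi\eta)^{-1}\d_{x_j}h\big)\cdot\d_\xi ,
\]
where $e_j$ is the $j$th basis vector. For every $m$, the first maps
$S^m_{1/2}$ to $S^{m-1/2}_{1/2}$. The second maps $S^m_{1/2}$ to
$S^{m+1/2}_{1/2}$, and so does its analogue for $y_j$. By iteration,
$q\in S^m_{1/2}$ implies $q^\flat\in S^m_{1/2}$.

In particular the cut-offs $\chi(\varepsilon\xi)^\flat$ are bounded in
$S^0_{1/2}$. They equal $1$ on any given ball in $\eta$ when $\varepsilon$ is
small, so they regularize oscillatory integrals in $\eta$ in the usual way.
Changing variables and integrating by parts in $\eta$, we get
\begin{align}
\label{eq:kur}
Q((x-y)^\alpha q)=\big(\Op\big((i\d_\eta)^\alpha(q/J)^\flat\big)v,\,v\big)_{L^2}.
\end{align}
The amplitude on the right is in $S^{2\sigma}_{1/2}$, and Theorem~\ref{th:CV}
gives \eqref{eq:Q1}.

Formula \eqref{eq:kur} also gives $Q(J\e{\eta}^{2\sigma})=\|v\|_\sigma^2$. The
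function
\[
J\e{\eta}^{2\sigma}=\det(I+\Delta\d_\xi h)\,\e{\xi+\Delta h}^{2\sigma}
\]
equals $\e{\xi}^{2\sigma}$ at $\Delta=0$, and its derivative in $\Delta$ is in
$S^{2\sigma}$. Hence $\e{\xi}^{2\sigma}=J\e{\eta}^{2\sigma}+\Delta q$ with
$q\in S^{2\sigma}$, and \eqref{eq:Q2} follows from \eqref{eq:Q1}.
\end{proof}

From now on $\Delta\leq\Delta_0$. For $f(x,\xi)\in S^m_{1/2}$ let
$T_f=\Op(e^{i\Delta b}f)$, which is given on $\S$ by an absolutely convergent
integral as in \eqref{eq:G}. By Fubini's theorem its formal adjoint satisfies
\[
\widehat{T_f^*v}(\xi)=\int e^{-iy\cdot\xi-i\Delta b(y,\xi)}\,
\overline{f(y,\xi)}\,v(y)\,dy .
\]
We integrate the squared modulus against
$\e{\xi}^{2\sigma}\chi(\varepsilon\xi)\,\dslash\xi$ and obtain, by monotone
convergence,
\begin{align}
\label{eq:TT}
\|T_f^*v\|_\sigma^2=Q\big(\e{\xi}^{2\sigma}f(x,\xi)\overline{f(y,\xi)}\big).
\end{align}

\begin{proposition}
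\label{prop:cont}
Let $s\in\R$ and $f(x,\xi)\in S^m_{1/2}$. Then $T_f$ and $\Op(fe^{-\Delta a})$
extend by density to uniformly bounded operators from $H^{(s+m)}$ to
$H^{(s)}$.
\end{proposition}

\begin{proof}
By \eqref{eq:TT} and \eqref{eq:Q1} we have
$\|T_f^*v\|_{-s-m}\leq C\|v\|_{-s}$, and the claim for $T_f$ follows by
duality. Moreover $\Op(fe^{-\Delta a})=T_{fe^{-\Delta c}}$, and
$e^{-\Delta c}\in S^0_{1/2}$ by Lemma~\ref{lem:sqrt} with $F(t)=e^{-t^2}$.
\end{proof}

\begin{theorem}
\label{th:stab}
For each $s\in\R$ there is a constant $M$ such that
\[
\opn{\Op(e^{-\Delta a})}{s}{s}\leq1+M\Delta,\qquad 0<\Delta\leq\Delta_0 .
\]
\end{theorem}

\begin{proof}
Consider the unit vector
\[
\omega=(\omega_1,\omega_2)=\big(e^{-\Delta c},\sqrt{1-e^{-2\Delta c}}\,\big),
\]
so that $\Op(e^{-\Delta a})=T_{\omega_1}$. Lemma~\ref{lem:sqrt} applies to
both coordinates. For the second one, the function
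\[
F(t)=\sqrt{1-e^{-2t^2}}=t\,\Big(\int_0^2e^{-\tau t^2}d\tau\Big)^{1/2},
\qquad t\geq0,
\]
is bounded and smooth up to $t=0$, and its derivatives tend to $0$ at
infinity. Therefore
\[
\omega(x,\xi)-\omega(y,\xi)=\Delta^{1/2}\sum_{j}(x_j-y_j)\,r_j,
\]
where
\[
r_j=\Delta^{-1/2}\int_0^1(\d_{x_j}\omega)(y+t(x-y),\xi)\,dt\in S^{1/2}_{1/2}.
\]
By \eqref{eq:TT} and the identity \eqref{eq:unit} for unit vectors,
\begin{align*}
\|T_{\omega_1}^*v\|_\sigma^2+\|T_{\omega_2}^*v\|_\sigma^2
&=Q\big(\e{\xi}^{2\sigma}\,\omega(x,\xi)\cdot\omega(y,\xi)\big)\\
&=Q(\e{\xi}^{2\sigma})-\frac\Delta2\sum_{j,k}
Q\big((x_j-y_j)(x_k-y_k)\,\e{\xi}^{2\sigma}\,r_j\cdot r_k\big).
\end{align*}
Since $\e{\xi}^{2\sigma}r_j\cdot r_k\in S^{2\sigma+1}_{1/2}$, estimate
\eqref{eq:Q1} with $|\alpha|=2$ bounds each term of the sum by
$C\|v\|^2_\sigma$. With \eqref{eq:Q2} we obtain
$\|T_{\omega_1}^*v\|_\sigma^2\leq(1+C\Delta)\|v\|_\sigma^2$. Take $\sigma=-s$
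and conclude by duality.
\end{proof}

\section{Products of propagators. Convergence and rate}
\label{sec:3}

The steps of the subdivision need not be equal.

\begin{definition}
\label{def:W}
Let $\P$ be a subdivision $0=z^{(0)}<\dots<z^{(N)}=Z$ with mesh
$\Delta_\P=\max_i(z^{(i)}-z^{(i-1)})\leq\Delta_0$. For
$z^{(k)}\leq z\leq z^{(k+1)}$ put
\[
\W_{\P,z}=\G_{(z,z^{(k)})}\,\G_{(z^{(k)},z^{(k-1)})}\cdots\G_{(z^{(1)},z^{(0)})}.
\]
\end{definition}

We first estimate the error made in one step.

\begin{lemma}
\label{lem:local}
Let $s\in\R$ and $0\leq\Delta=z'-z\leq\Delta_0$. In the norm of
$L(H^{(s+2)},H^{(s)})$, uniformly in $z$,
\begin{align}
\label{eq:taylorG}
\G_{(z',z)}&=I-\Delta A(z)+O(\Delta^2),\\
\label{eq:taylorU}
U(z',z)&=I-\int_z^{z'}A(t)\,dt+O(\Delta^2).
\end{align}
Under Assumption~\ref{as:2} we therefore have
$\opn{\G_{(z',z)}-U(z',z)}{s+2}{s}\leq C\Delta^{1+\kappa}$.
\end{lemma}

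\begin{proof}
With $a=a(z,\cdot)$, Taylor's formula reads
\[
e^{-\Delta a}=1-\Delta a+\int_0^\Delta(\Delta-t)\,a^2e^{-ta}\,dt .
\]
By Proposition~\ref{prop:cont} the operators $\Op(a^2e^{-ta})$ are uniformly
bounded from $H^{(s+2)}$ to $H^{(s)}$, which gives \eqref{eq:taylorG}.
Substituting the integral equation \eqref{eq:U} into itself gives
\eqref{eq:taylorU}, with the remainder
$\int_z^{z'}\!\int_z^tA(t)A(\tau)U(\tau,z)\,d\tau\,dt$. Finally, under
Assumption~\ref{as:2}, $\opn{A(t)-A(z)}{s+1}{s}\leq C\Delta^\kappa$ for
$z\leq t\leq z'$.
\end{proof}

The case $\kappa=1$ of the next theorem is \eqref{eq:main}. The case
$\kappa<1$ is the H\"older version in \cite[Section 3]{LR06}.

\begin{theorem}
\label{th:main}
Suppose that Assumptions~\ref{as:1} and~\ref{as:2} hold, and let $s\in\R$.
There is a constant $C$ such that, for all $z\in[0,Z]$ and all subdivisions
with $\Delta_\P\leq\Delta_0$,
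\[
\opn{\W_{\P,z}-U(z,0)}{s+1}{s}\leq C\Delta_\P^{\kappa/2}.
\]
\end{theorem}

\begin{proof}
Let $0=t_0<\dots<t_l=z$ consist of $z$ and the points of $\P$ below it. Put
$\G_i=\G_{(t_i,t_{i-1})}$ and $E=\W_{\P,z}-U(z,0)$. Then
\begin{align}
\label{eq:tele}
E=\sum_{i=1}^l\G_l\cdots\G_{i+1}\,\big(\G_i-U(t_i,t_{i-1})\big)\,U(t_{i-1},0).
\end{align}
By Theorem~\ref{th:stab}, every product $\G_l\cdots\G_{i+1}$, $0\leq i\leq l$,
has norm at most $e^{MZ}$ on $H^{(s)}$. With \eqref{eq:U} and
Lemma~\ref{lem:local} this gives
\[
\opn{E}{s}{s}\leq C,\qquad
\opn{E}{s+2}{s}\leq C\sum_i(t_i-t_{i-1})^{1+\kappa}\leq CZ\Delta_\P^\kappa .
\]
Split $u\in H^{(s+1)}$ as $u'+u''$ by restricting $\hat u$ to
$\{\e{\xi}\leq R\}$ and to its complement. Then
\[
\|Eu\|_s\leq C\Delta_\P^\kappa\|u'\|_{s+2}+C\|u''\|_s
\leq C\big(\Delta_\P^\kappa R+R^{-1}\big)\|u\|_{s+1},
\]
and we choose $R=\Delta_\P^{-\kappa/2}$.
\end{proof}

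The last theorem of \cite{LR06} concerns an averaged scheme, modelled on
\cite{NKg}. Define $\widehat\G_{(z',z)}$ by \eqref{eq:G} with $a(z,\cdot)$
replaced by $(z'-z)^{-1}\int_z^{z'}a(t,\cdot)\,dt$. Let $\widehat\W_{\P,z}$ be
the corresponding product.

\begin{theorem}
Let $s\in\R$. Under Assumption~\ref{as:1} alone, for $z\in[0,Z]$ and
$\Delta_\P\leq\Delta_0$,
\[
\opn{\widehat\W_{\P,z}-U(z,0)}{s+1}{s}\leq C\Delta_\P^{1/2}.
\]
\end{theorem}

\begin{proof}
The averaged symbols obey the same bounds in $S^1$ as $a$, and their real
parts are at least $1$. So Section~\ref{sec:2} applies to them. In
\eqref{eq:taylorG} the term $\Delta A(z)$ becomes $\int_z^{z'}A(t)\,dt$, which
matches \eqref{eq:taylorU}. The error in one step is thus $O(\Delta^2)$, and
the proof of Theorem~\ref{th:main} applies with $\kappa=1$.
\end{proof}

\appendix
\section{Doubling the rate of convergence}
\label{app:A}

Convergence of order $\kappa$ is due to Le Rousseau \cite{LR07}. We show that
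it also follows from Section~\ref{sec:2}, at the cost of one composition of
symbols.

\begin{lemma}
\label{lem:comp}
Let $a$ and $\Delta\leq\Delta_0$ be as in Section~\ref{sec:2}, and let
$s\in\R$. Then
\[
\opn{\Op(e^{-\Delta a})\Op(a)-\Op(ae^{-\Delta a})}{s+1}{s}\leq C\Delta .
\]
\end{lemma}

\begin{proof}
For fixed $x$, the function $e^{-\Delta a(x,\cdot)}$ is bounded together with
each of its derivatives. On $\S$ the product of the two operators therefore
has the usual symbol, the oscillatory integral
\[
\iint e^{-iy\cdot\eta}\,e^{-\Delta a(x,\xi+\eta)}\,a(x+y,\xi)\,dy\,\dslash\eta .
\]
Insert
$a(x+y,\xi)=a(x,\xi)+\sum_jy_j\int_0^1(\d_{x_j}a)(x+\theta y,\xi)\,d\theta$
and integrate by parts in $\eta_j$. The first term contributes
$ae^{-\Delta a}$. With $f_j=e^{-\Delta c}\d_{\xi_j}a\in S^0_{1/2}$, the others
contribute
\[
i\Delta\sum_j\int_0^1\!\!\iint e^{-iy\cdot\eta+i\Delta b(x,\xi+\eta)}\,
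f_j(x,\xi+\eta)\,(\d_{x_j}a)(x+\theta y,\xi)\,dy\,\dslash\eta\,d\theta .
\]
Write $b(x,\xi+\eta)=b(x,\xi)+\eta\cdot k$, where
$k=\int_0^1(\d_\xi b)(x,\xi+t\eta)\,dt$. Peetre's inequality gives
$|\d_x^\alpha\d_\xi^\beta\d_\eta^\gamma k|\leq
C\e{\xi}^{-|\beta|}\e{\eta}^{|\beta|}$. In particular $k$ and its
$\eta$-derivatives are bounded, so we may replace $y$ by $y+\Delta k$ in the
oscillatory integral. The last display becomes $i\Delta e^{i\Delta b}r$, where
$r=\iint e^{-iy\cdot\eta}\rho\,dy\,\dslash\eta$ and
\[
\rho=\sum_jf_j(x,\xi+\eta)\int_0^1(\d_{x_j}a)(x+\theta y+\theta\Delta k,\xi)\,d\theta .
\]
By the chain rule and Peetre's inequality,
\[
|\d_x^\alpha\d_\xi^\beta\d_{y,\eta}^\gamma\rho|\leq
C_{\alpha\beta\gamma}\,\e{\xi}^{1+(|\alpha|-|\beta|)/2}\,\e{\eta}^{|\alpha|+|\beta|}.
\]
The exponents do not depend on $\gamma$. Integration by parts with
$\e{y}^{-2N}\e{D_\eta}^{2N}$ and $\e{\eta}^{-2N}\e{D_y}^{2N}$, for
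$2N>n+|\alpha|+|\beta|$, thus shows that $r\in S^1_{1/2}$. The operator to be
estimated is $i\Delta T_r$, and Proposition~\ref{prop:cont} applies.
\end{proof}

\begin{theorem}
In Theorem~\ref{th:main} one may replace $\Delta_\P^{\kappa/2}$ by
$\Delta_\P^\kappa$.
\end{theorem}

\begin{proof}
Let $\Delta=z'-z\leq\Delta_0$ and $V(t)=\Op(e^{-(z'-t)a(z,\cdot)})$ for
$z\leq t\leq z'$. By Taylor's formula and Proposition~\ref{prop:cont}, $V$ is
$\Con^1$ with values in $L(H^{(s+2)},H^{(s)})$. For $u\in\S$ we differentiate
$V(t)U(t,z)u$ and find
\[
U(z',z)u-\G_{(z',z)}u=\int_z^{z'}\big(V'(t)-V(t)A(t)\big)U(t,z)u\,dt .
\]
In $L(H^{(s+1)},H^{(s)})$ we have $V'(t)-V(t)A(z)=O(\Delta)$ by
Lemma~\ref{lem:comp}, and $V(t)(A(z)-A(t))=O(\Delta^\kappa)$ by
Assumption~\ref{as:2}. Hence
$\opn{\G_{(z',z)}-U(z',z)}{s+1}{s}\leq C\Delta^{1+\kappa}$. Inserting this
bound in \eqref{eq:tele} gives the result.
\end{proof}

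\end{document}
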